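\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\LSA}{\textsc{lsa}}
\newcommand{\Gadget}{\textsc{Gadget}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\MC}{\mathcal{MC}_{2,\mathbb{Z}}^{>0}}
\newcommand{\Truss}{\mathcal{T}_2}
\newcommand{\TV}{\mathcal{V}_2}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Hardness for Structured Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyng and Zhang proved that linear systems in 2-commodity Laplacians, 2D truss
stiffness matrices and total variation matrices are as hard to solve as
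arbitrary sparse integer systems. We prove their theorem with one deterministic
reduction, which serves all three classes and is analyzed through a single
matrix identity.
\end{abstract}

\section{Introduction}

Laplacian linear systems can be solved in nearly-linear time~\cite{ST14}. Kyng
and Zhang~\cite{KZ17} showed that placing two unknowns on each vertex, instead
of one, is enough to recover the full difficulty of sparse least squares.

Their proof is a chain of five reductions. These make the row sums zero, make
the positive part of each row sum to a power of two, replace variables in pairs
by their averages, add missing edges, and round the weights. Each link has its
own error analysis and its own condition number bound. Trusses require a further
argument about a random embedding in the plane. Two later papers simplify parts
of this chain. Huang~\cite{Hua20} gives a smaller gadget and a simpler reduction
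for exact solvers, and returns to the original reductions for approximate ones.
Ding, Kyng, Probst Gutenberg and Zhang~\cite[Appendix~A]{DKPZ22} simplify the
proofs for the first three links, stopping at systems of difference and average
equations.

\subsection{Our Results}

We replace the chain by one step and give a self-contained proof of the
following statement. Its formal versions are Theorems~\ref{thm:main}
and~\ref{thm:time}.

\begin{theorem}[Kyng and Zhang, informal]
Fix $\gamma\ge1$. If strict 2-commodity systems, 2D truss systems or total
variation systems with $s$ nonzeros can be solved to high accuracy in time
$\widetilde O(s^\gamma)$, then so can all systems with polynomially bounded
integer entries and condition number.
\end{theorem}

The proof needs no preprocessing, Schur complements, description of null spaces,
rounding or randomness. It also gives slightly more than the theorem asks for.
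The accuracy parameter shrinks by a factor of $8$ instead of a polynomial
factor, and the truss has its joints at distinct integer points on three
horizontal lines.

\subsection{Three Classes of Block Matrices}

The classes are those of~\cite[Section~1.3]{KZ17}. Each vertex $i$ of a graph
carries two unknowns $u_i,v_i$, and we abbreviate
\[
w_i=u_i-v_i .
\]
The vector of all $u_i$ and $v_i$ is $z$. We identify a row of a matrix with a
linear form in $z$. The three \emph{unit rows} on an edge $\{i,j\}$ are, up to
sign,
\[
u_i-u_j,\qquad v_i-v_j,\qquad w_i-w_j ,
\]
and we say they have \emph{type} $u$, $v$ and $w$.

\begin{definition}[2-commodity matrices]
A matrix is a \emph{2-commodity incidence matrix} if each row is a nonzero
multiple of a unit row. It is \emph{strict} if every edge that carries a row
carries rows of all three types. The strict matrices with integer entries form
the class $\MC$.
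\end{definition}

\begin{definition}[Trusses]
A matrix is in $\Truss$ if the vertices can be placed at points
$q^i\in\mathbb R^2$ so that each row is a multiple of
$\langle q^i-q^j,\,(u_i-u_j,\,v_i-v_j)\rangle$ for some edge $\{i,j\}$.
\end{definition}

\begin{definition}[Total variation matrices]
Take a graph on the scalar unknowns whose edges are partitioned into pairs, and
let $E_k$ be the two-row edge-vertex incidence matrix of the $k$th pair. A block
incidence matrix $B$, such as those above, is in $\TV$ if for some such graph
\[
B^\top B=\sum_k E_k^\top\bigl(W_k-r_kr_k^\top\bigr)E_k ,
\]
where $W_k$ is a diagonal $2\times2$ matrix, $r_k\in\mathbb R^2$, and
$W_k\succeq r_kr_k^\top$.
\end{definition}

\subsection{The Reduction: Discussion and an Example}

We evaluate each row of the input matrix $A$ by Horner's rule in base two. For
the row $3x_1-2x_2$, the coefficients are $11$ and $-10$ in binary, and an
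accumulator takes the values
\[
0\ \xrightarrow{\ \times2\ }\ 0\ \xrightarrow{\ +x_1\ }\ x_1
\ \xrightarrow{\ -x_2\ }\ x_1-x_2\ \xrightarrow{\ \times2\ }\ 2x_1-2x_2
\ \xrightarrow{\ +x_1\ }\ 3x_1-2x_2 .
\]
Every step has the form $(a,b,h)\mapsto a+b-h$, and one fixed gadget performs
it. The inputs and the output of the gadget lie on a common horizontal line. So
copies of it can be set side by side in the plane, and the result is a truss.

The other idea concerns the right-hand side $c$. It is natural to give the
gadget equations right-hand side zero, as in~\cite{KZ17}. But then the part of
$c$ outside the image of $A$ affects the new problem, and it has to be
controlled by an integrality argument. We instead give each gadget equation a
suitable multiple of an entry of $c$. This makes the unwanted part exactly
orthogonal to the image of the new matrix, and the error analysis takes a few
lines.

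Several ingredients come from~\cite{KZ17}: the cycle of alternating $v$- and
$w$-rows inside the gadget, the fact that an input row is a sum of output rows,
light extra edges for strictness, and the reading of the three row types as
three directions in the plane. Our gadget glues together two such cycles, in the
four-vertex form written down in~\cite{Hua20}. Binary expansion of coefficients
was already used by Itai~\cite{Ita78}. Attaching each new joint by two bars is
Henneberg's construction~\cite{Hen11}. Enforcing constraints by large weights is
standard in least squares~\cite{Van85}, and our right-hand side is akin to
Powell's shifted penalties~\cite{Pow69}.

\section{Preliminaries}

We write $\norm{\cdot}$ for the Euclidean and spectral norms, $A^\dagger$ for
the pseudo-inverse of $A$, and $\Pi_A$ for the orthogonal projection onto its
image. The least nonzero singular value is $\sigma_{\min}(A)$, and
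$\kappa(A)=\norm A/\sigma_{\min}(A)$. The class $\Gen$ consists of the integer
matrices with no zero row and no zero column. Such a matrix has $\norm A\ge1$,
and hence $\norm{A^\dagger}\le\kappa(A)$.

\begin{definition}[Linear system approximation]
Let $A\in\mathbb R^{m\times n}$, $c\in\mathbb R^m$ and $0<\eps\le1$. A vector
$x$ \emph{solves the \LSA{} instance} $(A,c,\eps)$ if
$\norm{Ax-\Pi_Ac}\le\eps\norm{\Pi_Ac}$. The instance has \emph{parameters}
$(s,U,K,\eps^{-1})$ if $\nnz(A)\le s$, all nonzero entries of $A$ and $c$ have
absolute value in $[1/U,U]$, and $\kappa(A)\le K$.
\end{definition}

\begin{definition}[Reducibility]
We write $\mathcal M\le_f\mathcal M'$ if every instance over $\mathcal M$ with
parameters $(s,U,K,\eps^{-1})$ can be mapped to one instance over $\mathcal M'$
with parameters $f(s,U,K,\eps^{-1})$, so that any solution of the new instance
maps back to a solution of the old one. The forward map must take time linear in
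the first coordinate of $f$, and the backward map time $O(s)$.
\end{definition}

As in~\cite{KZ17}, the reduction may use the parameters of its
input.\footnote{The strictness step of~\cite[Section~5]{KZ17} uses the condition
number, and our reduction likewise uses $K$ only for the strict class. The
formal definition in~\cite{KZ17} writes $O(s)$ for the time of the forward map.
The output is larger than this by a logarithmic factor, so we follow the bound
$O(s\log(sU))$ stated in their Section~1.4.} We count arithmetic operations.

\section{Main Results}

\begin{theorem}[{\cite[Theorem~3.1]{KZ17}}]\label{thm:main}
Let
$f(s,U,K,\eps^{-1})=\bigl(O(s\log 2U),\ \poly(sUK/\eps),\ \poly(sUK/\eps),\ 8/\eps\bigr)$.
Then
\[
\Gen\le_f\MC,\qquad \Gen\le_f\Truss,\qquad \Gen\le_f\TV .
\]
\end{theorem}

The original statement allows $O(s\log(sU))$ in the first coordinate and
$\poly(sUK/\eps)$ in the last.

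\begin{theorem}[{\cite[Theorem~3.2]{KZ17}}]\label{thm:time}
Fix $\gamma\ge1$. Suppose that for one of the classes $\MC$, $\Truss$, $\TV$,
all instances with parameters $(s,U,K,\eps^{-1})$ can be solved in time
$O(s^\gamma\polylog(s,U,K,\eps^{-1}))$. Then the same is true for $\Gen$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} and call the solver once.
\end{proof}

Fix an instance $(A,c,\eps)$ with parameters $(s,U,K,\eps^{-1})$, where
$A\in\Gen$ is $m\times n$. Our first lemma depends only on $A$.

\begin{lemma}[Encoding]\label{lem:encode}
In time $O(s\log2U)$ we can construct:
\begin{itemize}
\item a connected simple graph with $N=O(s\log2U)$ edges and at most $N$
vertices, which include distinguished vertices $o,\xi_1,\dots,\xi_n$;
\item one unit row on each edge, with $m$ of these rows forming a matrix $D$ and
the rest a matrix $C$;
\item a matrix $F$ with exactly one nonzero entry per column, an integer in
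$[1,U]$.
\end{itemize}
Define $X$ by $(Xz)_j=u_{\xi_j}-u_o$, and put $\Gamma=10N^2U$. Then:
\begin{enumerate}
\item[(a)] $AX=D+FC$.
\item[(b)] For all vectors $x$ and $e$ there is a $z$ with $Xz=x$, $Cz=e$ and
$\norm z\le\Gamma\max(\norm x,\norm e)$.
\end{enumerate}
\end{lemma}

The new instance comes in two versions. In the \emph{plain} version, let $R$ be
the matrix with no rows and let $\Delta=\Gamma$. In the \emph{strict} version,
let $R$ consist of the two missing unit rows of every edge and let
$\Delta=2\Gamma^2K$. In both, set $t=\lceil4\Delta/\eps\rceil$ and
\begin{equation}\label{eq:instance}
B=\begin{pmatrix}tD\\ t^2C\\ R\end{pmatrix},\qquad
H=\begin{pmatrix}tI\\ F^\top\\ 0\end{pmatrix},\qquad d=Hc .
\end{equation}

\begin{lemma}[Accuracy]\label{lem:accuracy}
In both versions, if $z$ solves $(B,d,\eps/8)$ then $Xz$ solves $(A,c,\eps)$.
\end{lemma}

\begin{lemma}[Conditioning]\label{lem:condition}
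In both versions, $\kappa(B)\le t^2\Gamma^2K$.
\end{lemma}

\begin{lemma}[Geometry]\label{lem:geometry}
In the plain version, $B\in\Truss$ and $B\in\TV$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Output $(B,d,\eps/8)$ and map a solution $z$ back to $Xz$. These maps take time
$O(s\log 2U)$ and $O(n)$, and they are correct by Lemma~\ref{lem:accuracy}. The
strict version of $B$ lies in $\MC$ by construction. The plain version lies in
the other two classes by Lemma~\ref{lem:geometry}.

The three unit rows of an edge have eight nonzeros in total, so $\nnz(B)\le8N$.
The nonzero entries of $B$ have absolute value $1$, $t$ or $t^2$. Each nonzero
entry of $d$ is a single entry of $c$ times an integer in $[1,t]$, so its
absolute value lies in $[1/U,tU]$. Since $\Gamma$ and $t$ are $\poly(sUK/\eps)$,
Lemma~\ref{lem:condition} gives the remaining bound.
\end{proof}

Section~\ref{sec:encode} proves Lemma~\ref{lem:encode},
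Section~\ref{sec:analysis} proves Lemmas~\ref{lem:accuracy}
and~\ref{lem:condition}, and Section~\ref{sec:geometry} proves
Lemma~\ref{lem:geometry}.

\section{Encoding a Matrix by Two-Commodity Rows}\label{sec:encode}

\subsection{The Gadget}

Given existing vertices $a,b,h$, not necessarily distinct, $\Gadget(a,b,h)$
creates eight new vertices, locally numbered $1,\dots,8$. It appends the
thirteen rows of Figure~\ref{fig:gadget} to $C$ and returns vertex $8$. The
positions in the figure are needed only in Section~\ref{sec:geometry}.

\begin{figure}[ht]
\centering
\begin{minipage}{0.55\textwidth}
\centering
\begin{tabular}{c|ll|c}
vertex & \multicolumn{2}{c|}{rows} & position\\ \hline
1 & & & $(0,1)$\\
2 & $u_a-u_2$ & $v_2-v_1$ & $(0,0)$\\
3 & $u_b-u_3$ & $w_3-w_1$ & $(1,0)$\\
4 & $v_3-v_4$ & $w_2-w_4$ & $(1,-1)$\\
5 & $u_5-u_h$ & & $(2,0)$\\
6 & $u_1-u_6$ & $v_6-v_5$ & $(2,1)$\\
7 & $u_4-u_7$ & $w_7-w_5$ & $(3,-1)$\\
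8 & $v_7-v_8$ & $w_6-w_8$ & $(3,0)$
\end{tabular}
\end{minipage}%
\begin{minipage}{0.4\textwidth}
\centering
\begin{tikzpicture}[scale=1.2]
\draw (0,1)--(0,0)--(1,-1)--(1,0)--cycle;
\draw (2,1)--(2,0)--(3,-1)--(3,0)--cycle;
\draw (0,1)--(2,1) (1,-1)--(3,-1);
\foreach \k/\x/\y/\p in {1/0/1/above,2/0/0/left,3/1/0/right,4/1/-1/below,
  5/2/0/left,6/2/1/above,7/3/-1/below,8/3/0/right}
  \fill (\x,\y) circle (1.5pt) node[\p] {$\k$};
\end{tikzpicture}
\end{minipage}
\caption{$\Gadget(a,b,h)$. The horizontal edges joining $a,b,h$ to $2,3,5$ are
not drawn.}
\label{fig:gadget}
\end{figure}

Add up the rows. Each vertex $k\le7$ contributes $\pm(u_k-v_k-w_k)=0$, and
vertex $8$ contributes $-v_8-w_8=-u_8$. Therefore
\begin{equation}\label{eq:gadget}
\text{the sum of the thirteen rows is }\ u_a+u_b-u_h-u_8 .
\end{equation}

\subsection{Construction}

Start with the vertices $o,\xi_1,\dots,\xi_n$, and let
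$L=\lfloor\log_2U\rfloor$. Process each row $i$ of $A$ as follows.

\begin{enumerate}
\item Set the accumulator $y\leftarrow o$.
\item For $r=L,L-1,\dots,0$, perform \emph{round $r$}:
\begin{enumerate}
\item Set $y\leftarrow\Gadget(y,y,o)$.
\item For each $j$ such that bit $r$ of $|A_{ij}|$ is $1$, set
$y\leftarrow\Gadget(y,\xi_j,o)$ if $A_{ij}>0$, and
$y\leftarrow\Gadget(y,o,\xi_j)$ if $A_{ij}<0$.
\item For each row $k$ of $C$ created in this round, set $F_{ik}=2^r$.
\end{enumerate}
\item Let the $i$th row of $D$ be $u_y-u_o$.
\end{enumerate}
All other entries of $F$ are zero.

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
There are $g\le(m+s)(L+1)\le2s(L+1)$ gadgets and $N=13g+m$ rows, and the running
time is $O(s(L+1))$. Since $A$ has no zero column, every $\xi_j$ is an argument
of some gadget. In particular $n\le g$, and there are $n+1+8g\le N$ vertices.
Every gadget is connected and is joined to its three arguments, one of which is
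$o$. So the graph is connected.

The graph is simple because the rows listed with a new vertex join it to
distinct earlier vertices, and the $i$th row of $D$ joins $o$ to the last vertex
created for row $i$, whose only other neighbors lie in its own gadget.

\emph{Part (a).} Fix $i$ and $z$, and write $\phi(y)=u_y-u_o$. Let $y_r$ be the
accumulator at the end of round $r$, with $y_{L+1}=o$. Write
$A=\sum_r2^rA^{(r)}$, where $A^{(r)}_{ij}$ is bit $r$ of $|A_{ij}|$ times the
sign of $A_{ij}$. By~\eqref{eq:gadget}, the rows of a gadget sum to
$\phi(a)+\phi(b)-\phi(h)-\phi(8)$. Hence the rows created in round $r$ sum to
\[
2\phi(y_{r+1})+(A^{(r)}Xz)_i-\phi(y_r).
\]
Multiply by $2^r$ and sum over $r$. The sum telescopes to
$(FCz)_i=(AXz)_i-\phi(y_0)$, and $\phi(y_0)=(Dz)_i$.

\emph{Part (b).} By scaling, assume $\norm x,\norm e\le1$. Give $o$ the value
$(0,0)$ and $\xi_j$ the value $(x_j,0)$, so that $Xz=x$. Then visit the other
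vertices in order of creation. Each has at most two rows listed with it, and
these have different types. Any two of $u_k,v_k,w_k$ can be chosen freely, so we
can make these rows equal their entries of $e$. In each gadget we set the
unconstrained values $u_1,v_1,v_5$ to zero. This gives $Cz=e$.

By~\eqref{eq:gadget}, step 2(a) changes $|u_y|$ to at most $2|u_y|+13$, and each
gadget in step 2(b) increases $|u_y|$ by at most $14$. In each row of $A$, the
first doubling is applied to $u_o=0$ and only $L$ more follow. So every argument
of every gadget has $|u|\le14g\,2^L\le\mu$, where $\mu=2NU$. One pass down the
table now bounds all entries of $z$ within a gadget by $3\mu+13\le7NU$. As $z$
has at most $2N$ entries, $\norm z\le7NU\sqrt{2N}\le\Gamma$.
\end{proof}

\section{Analysis of the New System}\label{sec:analysis}

Bounding spectral norms by Frobenius norms gives $\norm F\le\sqrt N\,U\le\Gamma$,
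$\norm R\le\sqrt{8N}\le\Gamma$ and $\norm B\le t^2\Gamma$. Since $t\ge\Gamma$,
Lemma~\ref{lem:encode}(a) and~\eqref{eq:instance} yield
\begin{equation}\label{eq:key}
H^\top B=t^2AX,\qquad \norm H\le2t .
\end{equation}

\subsection{Approximate Solvers}

\begin{proof}[Proof of Lemma~\ref{lem:accuracy}]
Let $p=\Pi_Ac$. By~\eqref{eq:key}, $B^\top H(c-p)=t^2X^\top A^\top(c-p)=0$, so
\[
\Pi_Bd=\Pi_BHp .
\]
Since $z$ solves $(B,d,\eps/8)$, it follows that
\begin{equation}\label{eq:z}
\norm{Bz-\Pi_Bd}\le\frac\eps8\norm{Hp}\le\frac{\eps t}4\norm p .
\end{equation}
Lemma~\ref{lem:encode}(b) provides $z^*$ with $Xz^*=A^\dagger p$, $Cz^*=0$ and
$\norm{z^*}\le\Gamma K\norm p$. By part (a), $Dz^*=AXz^*=p$. So the three blocks
of $Bz^*-Hp$ are $0$, $-F^\top p$ and $Rz^*$, and in both versions
\begin{equation}\label{eq:zstar}
\norm{Bz^*-\Pi_Bd}=\norm{\Pi_B(Bz^*-Hp)}
\le\bigl(\Gamma+\norm R\,\Gamma K\bigr)\norm p
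\le\Delta\norm p\le\frac{\eps t}4\norm p .
\end{equation}
Combining~\eqref{eq:key}, \eqref{eq:z} and~\eqref{eq:zstar},
\[
\norm{AXz-p}=\frac1{t^2}\norm{H^\top B(z-z^*)}
\le\frac2t\cdot\frac{\eps t}2\norm p=\eps\norm p. \qedhere
\]
\end{proof}

\subsection{Bounding the Condition Number}

\begin{proof}[Proof of Lemma~\ref{lem:condition}]
For any $z$, we find $z'$ with $Bz'=Bz$ and $\norm{z'}\le\Gamma K\norm{Bz}$.
When $z$ is orthogonal to the null space of $B$, we have $\norm z\le\norm{z'}$.
So this proves $\sigma_{\min}(B)\ge1/(\Gamma K)$, and the lemma follows from
$\norm B\le t^2\Gamma$.

\emph{Plain version.} Apply Lemma~\ref{lem:encode}(b) with $x=A^\dagger AXz$ and
$e=Cz$ to get $z'$. Then $AXz'=AXz$ and $Cz'=Cz$. By part (a), also $Dz'=Dz$, so
$Bz'=Bz$. We have $\norm e\le\norm{Bz}$, and~\eqref{eq:key} gives
$\norm x\le K\norm{AXz}\le(2K/t)\norm{Bz}\le K\norm{Bz}$.

\emph{Strict version.} Obtain $z'$ by subtracting $(u_o,v_o)$ at every vertex,
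which does not change $Bz$. Every edge carries a $u$-row and a $v$-row, each of
weight at least $1$. So $u$ and $v$ change by at most $\norm{Bz}$ along an edge.
The graph is connected, so every entry of $z'$ has absolute value at most
$N\norm{Bz}$. Thus $\norm{z'}\le N\sqrt{2N}\,\norm{Bz}\le\Gamma\norm{Bz}$.
\end{proof}

\section{2D Trusses and Total Variation Matrices}\label{sec:geometry}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Place $o$ at $(0,0)$ and $\xi_j$ at $(-j,0)$. For $\ell=1,\dots,g$, place the
$\ell$th gadget as in Figure~\ref{fig:gadget}, shifted by $(4\ell,0)$. All these
points are distinct. Vertex $8$ of each gadget lies on the horizontal axis.
Hence so do all gadget arguments and both ends of every edge of $D$. From the
table, edges of type $u$, $v$ and $w$ are then parallel to $(1,0)$, $(0,1)$ and
$(1,-1)$, respectively. These are the coefficient vectors of $u$, $v$ and
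$w=u-v$, so $B\in\Truss$.

Next, write the $k$th row of $B$ as $\alpha(u_i-u_j)+\beta(v_i-v_j)$. Let $E_k$
have the two rows $u_i-u_j$ and $v_i-v_j$. These pairs of edges are disjoint for
different $k$, because the graph is simple and has one row per edge. Take
$W_k=(\alpha^2+\beta^2)I$ and $r_k=(\beta,-\alpha)^\top$. Then
\[
W_k-r_kr_k^\top=\begin{pmatrix}\alpha\\ \beta\end{pmatrix}
\begin{pmatrix}\alpha&\beta\end{pmatrix}\succeq0 ,
\]
so $E_k^\top(W_k-r_kr_k^\top)E_k$ is the contribution of row $k$ to $B^\top B$.
Summing over $k$ shows that $B\in\TV$.
\end{proof}

\end{document}
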